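\documentclass{amsart}
\usepackage{amsmath, amssymb, latexsym}
\title{Dense complexes without closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{\Gamma}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{abstract}
We construct three-dimensional simplicial complexes with $n$ vertices and $\Omega(n^{26/7})$ facets that contain no closed $3$-manifold. For the $3$-sphere, Newman and Pavelka proved this bound assuming that there are only exponentially many triangulated spheres, and they conjectured that it is optimal. In higher dimensions we prove their bound unconditionally for manifolds whose codimension two faces have bounded degree.
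\end{abstract}


\maketitle

\section{Introduction}
How many $d$-dimensional faces can a simplicial complex on $n$ vertices have if none of its subcomplexes is a $d$-sphere? Denote the answer by $\ex(n,S^d)$. A graph without cycles is a forest, so $\ex(n,S^1)=n-1$. The next case was resolved by Brown, Erd\H{o}s, and S\'os.

\begin{theorem}
\label{BES}
\cite{BES} $\ex(n,S^2)=\Theta(n^{5/2})$.
\end{theorem}

Linial raised the same question for other spaces. The order $n^{5/2}$ is correct for every closed surface \cite{KPTZ, Sankar}, and upper bounds for arbitrary complexes appear in \cite{KLNS, LNY, Sankar2}. For $d\geq 3$ the order of $\ex(n,S^d)$ is unknown. Set
$$\gamma_d:=\frac{d+1}{2^{d+1}-2},$$
so that $\gamma_1=1$, $\gamma_2=1/2$, and $\gamma_3=2/7$.

\begin{theorem}
\label{NP}
\cite{NP} For $d\geq 3$, $\ex(n,S^d)=O(n^{d+1-1/2^{d-1}})$. If the number of combinatorial types of triangulated $d$-spheres with $N$ facets is at most exponential in $N$, then $\ex(n,S^d)=\Omega(n^{d+1-\gamma_d})$.
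\end{theorem}

Newman and Pavelka \cite{NP} conjecture that the lower bound is the truth. They prove it unconditionally when only $2$-LC spheres are forbidden, a class that includes the shellable spheres. The hypothesis of Theorem \ref{NP} is a question of Gromov \cite{Gromov}, which to our knowledge is open already for $d=3$. Without it, the best bound we know of in the literature for $d=3$ is $\Omega(n^{7/2})$, obtained by joining a complex from Theorem \ref{BES} with a set of isolated vertices.

Here we remove the hypothesis in dimension three. Part of our argument resembles Goff's work on Moore bounds \cite{Goff}, which controls a complex through its links. To construct complexes of large girth, Goff deletes facets from a random balanced complex. He bounds the size of a minimal cycle by adding the vertices of one color one at a time and comparing each link with what is already present. His union bound runs over all sets of facets of a given size, so it excludes only cycles with few vertices. We use a similar sweep through one color class to \textit{count} the forbidden subcomplexes, and this excludes manifolds of every size.

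For a simplicial complex $\K$, we write $f_i(\K)$ for the number of $i$-dimensional faces, $\lk(x)$ for the link of a vertex $x$, and $\K[W]$ for the subcomplex induced on $W$. If $\K$ is pure of dimension $d$, then its \textit{facets}, \textit{ridges}, and \textit{codimension two faces} have $d+1$, $d$, and $d-1$ vertices respectively. Two facets are \textit{adjacent} if they share a ridge.

Fix disjoint sets $V_0,\ldots,V_d$ of size $n$, with union $V$. The vertices of $V_i$ have \textit{color} $i$. A complex whose vertices lie in $V$ is \textit{balanced} if no face repeats a color. The following deletion argument, used in similar forms in \cite{Goff, NP}, reduces our task to counting.

\begin{lemma}
\label{Deletion}
Let $C\geq 1$, and let $\mathcal{F}$ be a family of pure balanced $d$-dimensional complexes. Suppose that for every $N$, at most $C^N n^{\gamma_d(N-2)+d+1}$ members of $\mathcal{F}$ have $N$ facets. Then some balanced complex with at least
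$$\frac{1}{2C}\,n^{d+1-\gamma_d}-n^{d+1-2\gamma_d}$$
faces of dimension $d$ contains no member of $\mathcal{F}$.
\end{lemma}
\begin{proof}
Keep each of the $n^{d+1}$ possible facets independently with probability $n^{-\gamma_d}/(2C)$. The expected number of members of $\mathcal{F}$ that appear is at most $\sum_{N\geq 1}2^{-N}n^{d+1-2\gamma_d}$. Delete one facet from each.
\end{proof}

In Section \ref{Three}, we find a complex with $\Omega(n^{26/7})$ facets that contains no closed $3$-manifold. In particular,
$$\ex(n,S^3)=\Omega(n^{26/7})$$
unconditionally, which proves the lower half of the Newman--Pavelka conjecture for $d=3$. We do not improve the upper bound $O(n^{15/4})$. In Section \ref{Higher}, we obtain the exponent $d+1-\gamma_d$ in every dimension, but only for manifolds in which each codimension two face lies in a bounded number of facets. In Section \ref{Enumeration}, we relate our estimates to the enumeration of triangulations.

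\section{Three-manifolds}
\label{Three}
Throughout this section $d=3$, and $\M$ is the set of balanced complexes that triangulate a closed connected $3$-manifold.

\begin{theorem}
\label{Main}
There is an absolute constant $C$ such that, for all $n$ and $N$, at most $C^Nn^{(2N+24)/7}$ members of $\M$ have $N$ facets. Consequently, for some $c>0$ and all sufficiently large $n$, there is a three-dimensional simplicial complex with $n$ vertices and at least $cn^{26/7}$ facets that contains no triangulated closed $3$-manifold.
\end{theorem}

Let $\K\in\M$ have $N$ facets and $v$ vertices. Every vertex link is a triangulated $2$-sphere, and any two facets are joined by a path of adjacent facets. Since $f_2(\K)=2N$ and the Euler characteristic vanishes,
\begin{equation}
\label{Euler}
f_1(\K)=N+v.
\end{equation}
Each vertex lies in at least four facets, so $v\leq N$ and $f_1(\K)\leq 2N$.

We say that a set $S$ of edges \textit{generates} $\K$ if every edge can be obtained from $S$ by repeating the following step: if two edges of a two-dimensional face have been obtained, then so has the third. The step never joins two components, so $|S|\geq v-1$. Define the \textit{rank} of $\K$ by
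$$\rho(\K):=\min\{|S|: S \mbox{ generates } \K\}-(v-1).$$
Thus $0\leq\rho(\K)\leq 2N$.

The proof of Theorem \ref{Main} consists of a count of the manifolds of a given rank and two upper bounds on the rank. The count relies on Tutte's theorem \cite{Tutte} that the number of triangulated $2$-spheres with $t$ triangles is at most exponential in $t$. Chapuy and Perarnau \cite{CP} also use the planarity of links to count triangulations.

\begin{lemma}
\label{Encoding}
There is an absolute constant $C_1$ such that at most $C_1^Nn^vN^{\rho}$ members of $\M$ have $N$ facets, $v$ vertices, and rank $\rho$.
\end{lemma}
\begin{proof}
Fix one representative of each color-preserving isomorphism type of balanced $2$-sphere. The coloring of such a sphere is determined by the colors on one triangle, so there are at most $C_0^t$ representatives with $t$ triangles, for an absolute constant $C_0$.

Let $\K$ be as in the statement, and let $S$ be a generating set of size $m=v-1+\rho$. For each vertex $x$, choose a color-preserving isomorphism between $\lk(x)$ and its representative $\Lambda_x$. Each facet $F$ containing $x$ then corresponds to a triangle $F_x$ of $\Lambda_x$. Given an ordering of the vertices of $\K$, we make the following record.

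1) We record the sequence of vertices. There are at most $(4n)^v$ possibilities.

2) We record the corresponding sequence of spheres $\Lambda_x$. These have $4N$ triangles in total, so there are at most $(2C_0)^{4N}$ possibilities.

3) For each $xy\in S$, we choose a facet $F$ containing $xy$. We flag the vertex of $F_x$ that has the color of $y$, and the vertex of $F_y$ that has the color of $x$. A flag is an incident pair of a triangle and a vertex, so the $2m$ flags are distinct elements of a set of size $12N$. We record the flags and their pairing, for which there are at most $2^{12N}2^m m!$ possibilities.

We show that the record determines $\K$. The \textit{list} of an edge $xy$ is the set of pairs $(F_x,F_y)$, where $F$ ranges over the facets containing $xy$. One pair determines the whole list. Indeed, the other facets containing $xy$ are reached from $F$ by repeatedly exchanging the vertex of one of the two remaining colors, and each exchange can be carried out in both $\Lambda_x$ and $\Lambda_y$. Hence the lists of the edges of $S$ are known.

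Suppose that the lists of $xy$ and $xz$ are known, where $y\neq z$. They share a triangle $F_x$ exactly when $xyz$ is a face. In that case they supply the pair $(F_y,F_z)$, and with it the list of $yz$. Since $S$ generates $\K$, we recover every list. Each triangle $F_x$ appears in three lists, which name the other three vertices of $F$.

The $v!$ orderings of the vertices give different records. The number of complexes is therefore at most $(4n)^v(2C_0)^{4N}2^{12N}2^m m!/v!$. The lemma follows from $v\leq N$, $m\leq 2N$, and $m!/v!\leq m^{\rho}$.
\end{proof}

Our first bound on the rank comes from a sweep through one color class, similar to one in \cite[Section 5]{Goff}. It is effective when $\K$ has many vertices.

\begin{lemma}
\label{Sweep}
If $\K\in\M$ has $N$ facets and $v$ vertices, then $7v+12\rho(\K)\leq 2N+24$.
\end{lemma}
\begin{proof}
Order the vertices of color $0$ as $x_1,\ldots,x_k$ so that each $\lk(x_i)$ with $i\geq 2$ shares a triangle with an earlier link. This is possible because the facets are connected under adjacency. Let $L_i$ be the graph of $\lk(x_i)$, and let $G_i:=L_1\cup\cdots\cup L_i$. Then $G_k$ is the graph of $\K$ with the vertices of color $0$ removed. For $i\geq 2$, let $c_i$ be the number of components of $A_i:=L_i\cap G_{i-1}$.

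For a graph $G$, write $g(G):=f_1(G)-3f_0(G)$, so that $g(L_i)=-6$. A connected planar graph has $g\leq -3$, and it has $g\leq -6$ if it has at least three vertices. Since $A_i$ is planar and contains a triangle, $g(A_i)\leq -6-3(c_i-1)$. Hence
$$g(G_i)-g(G_{i-1})=g(L_i)-g(A_i)\geq 3(c_i-1),$$
and so $g(G_k)+6\geq 3\sum_{i\geq 2}(c_i-1)$.

Let $S$ consist of the edges from each $x_i$ to the vertices of $L_i$ that lie in no earlier link, together with one edge from $x_i$ to each component of $A_i$ for $i\geq 2$. Then
$$|S|=(v-k)+\sum_{i\geq 2}c_i=v-1+\sum_{i\geq 2}(c_i-1).$$
Suppose that the edges of $G_{i-1}$ have been obtained from $S$. For each edge $yz$ of $A_i$, the set $x_iyz$ is a face, so $x_iy$ yields $x_iz$. Thus we obtain every edge at $x_i$, and then every edge of $L_i$. By induction, $S$ generates $\K$, and therefore $3\rho(\K)\leq g(G_k)+6$.

Add this inequality over the four choices of the omitted color. Each edge is counted twice and each vertex three times, so $12\rho(\K)\leq 2f_1(\K)-9v+24$. Now apply (\ref{Euler}).
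\end{proof}

Lemma \ref{Sweep} is not enough when $N$ is close to $n^2$, and for that range we add the vertices in random order. This averaging underlies the $\mu$-numbers of Bagchi and Datta \cite{BD}, which Murai and Novik \cite{MN} use to bound the number of generators of the fundamental group.

For a triangulated $2$-sphere $\Lambda$, choose $t\in[0,1]$ uniformly, and then put each vertex in a set $W$ independently with probability $t$. Let $b(\Lambda)$ be the expected number of components of $\Lambda[W]$. The next lemma is a weak form of a theorem of Burton, Datta, Singh, and Spreer \cite{BDSS}. We include its short proof.

\begin{lemma}
\label{Planar}
If $\Lambda$ has $k$ vertices, then $b(\Lambda)\leq 1+\frac{9}{140}(k-4)$.
\end{lemma}
\begin{proof}
The case $k=4$ is clear. For $k\geq 5$, let $y$ be a vertex of degree $\delta\in\{3,4,5\}$, with link the cycle $a_1,\ldots,a_\delta$. The chords of this cycle in $\Lambda$ do not cross, so we may assume that none of them meets $a_1$. Remove $y$, and triangulate the hole by the diagonals from $a_1$. The result is a triangulated $2$-sphere $\Lambda'$ with $k-1$ vertices. It suffices to show that $b(\Lambda)-b(\Lambda')\leq 9/140$.

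If $y\in W$, then $\Lambda[W]$ has at most as many components as $\Lambda'[W-\{y\}]$ unless $y$ is isolated, in which case it has one more. The probability of this event is $\int_0^1t(1-t)^\delta\,dt$, which is $1/20$, $1/30$, $1/42$ for $\delta=3,4,5$.

If $y\notin W$, then the graph of $\Lambda[W]$ is obtained from that of $\Lambda'[W]$ by deleting the diagonals, and each deletion creates at most one component. For $\delta\geq 4$, delete $a_1a_3$ first. This can create a component only if $a_1,a_3\in W$ and $y,a_2,a_4\notin W$, which has probability $\int_0^1t^2(1-t)^3\,dt=1/60$. For $\delta=5$, delete $a_1a_4$ next. This can create a component only if $a_1,a_4\in W$, $y,a_5\notin W$, and $a_2,a_3$ are not both in $W$. The probability is $\int_0^1t^2(1-t)^2(1-t^2)\,dt=1/42$.

The totals for $\delta=3,4,5$ are $1/20$, $1/20$, and $9/140$.
\end{proof}

\begin{lemma}
\label{RandomOrder}
If $\K\in\M$ has $N$ facets, then $\rho(\K)\leq \frac{9}{70}N+1$.
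\end{lemma}
\begin{proof}
Order the vertices of $\K$ by independent uniform times in $[0,1]$, and let $W_x$ be the set of earlier neighbors of $x$. Form $S$ by taking, for every $x$, one edge from $x$ to each component of $\lk(x)[W_x]$. If all edges among the vertices before $x$ have been obtained, then so have the edges of $\lk(x)[W_x]$, and these yield all edges from $x$ to $W_x$. Hence $S$ generates $\K$. With $v=f_0(\K)$, Lemma \ref{Planar} and (\ref{Euler}) show that the expected size of $S$ is
$$\sum_x b(\lk(x))\leq v+\frac{9}{140}\left(2f_1(\K)-4v\right)\leq v+\frac{9}{70}N. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Given $N$, there are at most $N(2N+1)$ possible pairs $(v,\rho)$. By Lemma \ref{Encoding}, it suffices to show that $n^vN^\rho\leq 140^{2N}n^{(2N+24)/7}$ for each pair that occurs.

Case 1: $N\leq 140n$. Then $n^vN^\rho\leq 140^{2N}n^{v+\rho}$. By Lemma \ref{Sweep},
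$$v+\rho\leq v+\frac{12}{7}\rho\leq\frac{2N+24}{7}.$$

Case 2: $N>140n$. Then $v\leq 4n<N/35$. A balanced complex has at most $6n^2$ edges, so $N\leq 6n^2$ by (\ref{Euler}), and $n^vN^\rho\leq 6^{2N}n^{v+2\rho}$. By Lemma \ref{RandomOrder},
$$v+2\rho\leq\frac{N}{35}+\frac{9N}{35}+2<\frac{2N+24}{7}.$$

This proves the first statement. Since $(2N+24)/7=\gamma_3(N-2)+4$, Lemma \ref{Deletion} gives a balanced complex on $4n$ vertices with $\Omega(n^{26/7})$ facets and no subcomplex in $\M$. Any closed $3$-manifold in this complex would have a component in $\M$. The second statement follows after replacing $n$ by $\lfloor n/4\rfloor$ and adding isolated vertices.
\end{proof}

\section{Higher dimensions}
\label{Higher}
For $d\geq 4$, no analogue of Tutte's theorem is known for the vertex links. We do not prove the lower bound of Theorem \ref{NP} in full in these dimensions, but a different sweep proves it under a local restriction. Call a pure complex \textit{$L$-bounded} if each codimension two face lies in at most $L$ facets. The degrees of smaller faces are not restricted.

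\begin{theorem}
\label{Bounded}
For all $d\geq 2$ and $L\geq 4$ there is $c>0$ such that, for all sufficiently large $n$, some $d$-dimensional complex with $n$ vertices and at least $cn^{d+1-\gamma_d}$ facets contains no $L$-bounded triangulation of a closed $d$-manifold. If instead $L=n^{o(1)}$, then the same holds with $n^{d+1-\gamma_d-o(1)}$ facets.
\end{theorem}

For the induction we use a class that is closed under taking links. A pure complex of dimension $d\geq 1$ is a \textit{normal pseudomanifold} if each ridge lies in exactly two facets, and each face of codimension at least two, including the empty face, has a connected link. Every triangulated closed connected manifold is an example. In a normal pseudomanifold the facets are connected under adjacency, and the link of a codimension two face is a cycle. For $d\geq 2$, the vertex links are again normal pseudomanifolds, and they are $L$-bounded if the complex is.

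Let $\K$ be an $L$-bounded balanced normal pseudomanifold. A \textit{plan} for $\K$ starting at a facet $F_0$ consists of the following.

1) An ordering of the facets that begins with $F_0$.

2) For each facet $F\neq F_0$, an earlier adjacent facet called its \textit{parent}. The vertex of $F$ that is not in its parent is the \textit{incoming vertex} of $F$.

3) For each face $\sigma$, a set of at most $L$ facets containing $\sigma$, which are said to be \textit{marked at} $\sigma$. Every facet is marked at each of its codimension two faces. If $d\geq 2$, then no facet is marked at the empty face.

A facet $F\neq F_0$ is \textit{free} if its incoming vertex lies in an earlier facet that is marked at some face of the parent of $F$. We call such an earlier facet a \textit{witness} for $F$. The \textit{cost} of the plan is the number of facets other than $F_0$ that are not free.

If $y\notin F_0$, then the first facet containing $y$ has incoming vertex $y$ and is not free. A plan of cost $M$ therefore satisfies
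\begin{equation}
\label{VertexCost}
f_0(\K)\leq M+d+1.
\end{equation}

The next lemma is a variant of the tree encodings used for locally constructible spheres \cite{DJ, BZ}.

\begin{lemma}
\label{PlanCount}
At most $C^Nn^{M+d+1}$ of the $L$-bounded balanced normal $d$-pseudomanifolds with $N$ facets have a plan of cost at most $M$. Here $C=4^{d+1}(L+1)^{2^{d+1}+1}$.
\end{lemma}
\begin{proof}
For each face $\sigma$, give the facets marked at $\sigma$ distinct numbers from $\{1,\ldots,L\}$. The parent relation is a rooted tree, and the children of a facet have incoming vertices of different colors. We record this tree with these colors, for which there are at most $2^{(d+1)N}$ possibilities.

At each node, and for each set of colors, we record the number of the facet at its face with those colors, or $0$ if it is not marked there. We also record whether the node is free. At a free node we choose a witness, and we record the colors of the face of the parent at which it is marked, together with its number there. This gives at most $(L+1)^{2^{d+1}}(2^{d+1}L+1)$ possibilities for each node. Finally, we record the vertices of $F_0$ and the incoming vertices of the nodes that are not free, for which there are at most $n^{M+d+1}$ possibilities.

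Suppose that $\K$ and $\K'$ have the same record. We show, by induction along the ordering for $\K$, that every node represents the same facet in both. This is immediate for the root and for a node that is not free. At a free node, the record names the same face $\sigma$ of the parent in both complexes, and a number $j$. The witness in $\K$ is an earlier node, so it represents the same facet in $\K'$. That facet contains $\sigma$ and has number $j$ there, and hence it is also the witness in $\K'$. The incoming vertex is the vertex of the witness with the recorded color.
\end{proof}

We will sweep through one color class in both directions, and for this we need a suitable ordering. Let $d\geq 2$. For a facet $F$ whose vertex of color $0$ is $x$, let $F^*$ be the other facet containing $F-\{x\}$. Let $G$ be the graph on the vertices of color $0$ in which the vertices belonging to $F$ and $F^*$ are joined, for every $F$.

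\begin{lemma}
\label{Ordering}
For each edge $st$ of $G$, the vertices of $G$ can be ordered with $s$ first and $t$ last, so that every other vertex has both an earlier and a later neighbor.
\end{lemma}
\begin{proof}
Every edge of a $2$-connected graph admits such an ordering \cite{LEC}, and the case of a single edge is trivial. Since $G$ is connected, it suffices to show that no vertex $x$ is a cut vertex.

Let $A$ and $B$ be adjacent facets that contain $x$. The link of $(A\cap B)-\{x\}$ is a cycle on which color $0$ alternates with one other color. Its vertices of color $0$ other than $x$ form a path in $G$ from the vertex in $A^*$ to the vertex in $B^*$. The facets containing $x$ are connected under adjacency, so all neighbors of $x$ lie in one component of $G-x$.
\end{proof}

\begin{lemma}
\label{CheapPlan}
Let $\K$ be an $L$-bounded balanced normal $d$-pseudomanifold with $N$ facets. For each facet $F_0$, there is a plan starting at $F_0$ whose cost is at most $\gamma_d(N-2)$.
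\end{lemma}
\begin{proof}
We use induction on $d$. If $d=1$, list the edges in order around the cycle. The last edge is free, so the cost is $N-2$.

Let $d\geq 2$. Rename the colors so that color $0$ is used by the fewest vertices of $\K$, say $k$. Let $s$ and $t$ be the vertices of color $0$ in $F_0$ and $F_1:=F_0^*$, and order $G$ as in Lemma \ref{Ordering}. By the \textit{star} of $x$ we mean the set of facets containing $x$.

We construct a \textit{forward} plan and a \textit{backward} plan. Both begin with $F_0,F_1$. They then list the remaining facets one star at a time, following the ordering of $G$ or its reverse. In both plans, every facet is marked at each of its codimension two faces.

A facet $F$ in the star of $x$ is \textit{covered} in a plan if the star containing $F^*$ comes before the star of $x$. Each facet is covered in exactly one of the two plans. We use the following observation repeatedly.

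\smallskip
\noindent $(*)$ If $F\neq F_0,F_1$ is covered and its parent $P$ lies in the same star, then $F$ is free.
\smallskip

\noindent Indeed, $F^*$ is earlier than $F$, it contains the incoming vertex of $F$, and it is marked at the codimension two face $(F\cap P)-\{x\}$ of $P$.

For each vertex $x$ of $G$, let $N_x$ be the size of its star. Below we specify a starting facet in the star. The inductive hypothesis then gives a plan $\Pi_x$ for $\lk(x)$ of cost $M_x\leq\gamma_{d-1}(N_x-2)$. By adding $x$ to every face, we regard $\Pi_x$ as an ordering of the star with parents and marks. Both of our plans keep these marks.

Case 1: $x\in\{s,t\}$. Start $\Pi_x$ at $F_0$ or $F_1$, and list the rest of the star according to $\Pi_x$ in both plans. Free facets of $\Pi_x$ remain free. By $(*)$, each of the $M_x$ others is free in at least one plan. Apart from $F_1$, the star contributes at most $M_x$ to the sum of the two costs.

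Case 2: $x\notin\{s,t\}$. Since $x$ has an earlier and a later neighbor, its star contains adjacent facets $A$ and $B$ such that $A$ is covered in the forward plan and $B$ is covered in the backward plan. Choose a codimension two face $\tau$ with $x\in\tau\subset A\cap B$. The facets containing $\tau$ form a cycle $A=A_1,A_2,\ldots,A_\ell=B$ with $\ell\leq L$. Mark all of them at $\{x\}$. This is allowed: if $d=2$ then $\tau=\{x\}$, and if $d\geq 3$ then $\Pi_x$ has no marks at $\{x\}$. Start $\Pi_x$ at $A$.

The forward plan lists $A_1$ with parent $A^*$, and then $A_2,\ldots,A_\ell$, each with its predecessor as parent. The backward plan lists $A_\ell$ with parent $B^*$, and then $A_{\ell-1},\ldots,A_1$ in the same way. In each plan the last of these facets is free, with the first as witness. By $(*)$, each of $A_2,\ldots,A_{\ell-1}$ is free in at least one plan. So these facets contribute at most $2+(\ell-2)$ to the sum of the costs.

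Both plans then list the rest of the star with the order and parents of $\Pi_x$. Free facets of $\Pi_x$ remain free, since their witnesses still precede them. There are $\ell-2$ vertices in $A_1\cup\cdots\cup A_\ell$ outside $A$. For each of them, the first facet of $\Pi_x$ that contains it has it as incoming vertex and is not free in $\Pi_x$. Each of these $\ell-2$ facets is either some $A_j$, which we have already counted, or is now free in both plans because of the marks at $\{x\}$. At most $M_x-(\ell-2)$ facets remain that are not free in $\Pi_x$, and by $(*)$ each is free in at least one plan. In all, the star contributes at most $2+M_x$.

The facet $F_1$ contributes $2$, so the two costs add up to at most $2(k-1)+\sum_xM_x$. Since $\sum_xN_x=N$, the smaller cost $M$ satisfies
$$M\leq k-1+\frac{\gamma_{d-1}}{2}(N-2k)=(1-\gamma_{d-1})(k-1)+\frac{\gamma_{d-1}}{2}(N-2).$$
By (\ref{VertexCost}) and the choice of color $0$, we have $k-1\leq M/(d+1)$. As $\gamma_{d-1}\leq 1$, we may substitute this bound and solve for $M$:
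$$M\leq\frac{d+1}{2}\cdot\frac{\gamma_{d-1}}{d+\gamma_{d-1}}\,(N-2)=\frac{d+1}{2(2^d-1)}\,(N-2)=\gamma_d(N-2). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bounded}]
By Lemmas \ref{PlanCount} and \ref{CheapPlan}, the family of $L$-bounded balanced normal $d$-pseudomanifolds satisfies the hypothesis of Lemma \ref{Deletion}. The constant $C$ is polynomial in $L$, so it is $n^{o(1)}$ whenever $L$ is. Both statements follow as in the proof of Theorem \ref{Main}.
\end{proof}

The essential use of the bound $L$ is in $(*)$. If a codimension two face lies in many facets, then naming a witness among them can be as expensive as naming a vertex.

\begin{problem}
For $d\geq 4$, remove the restriction to $L$-bounded triangulations from Theorem \ref{Bounded}.
\end{problem}

\begin{problem}
Close the gap between $n^{26/7}$ and $n^{15/4}$ for $\ex(n,S^3)$.
\end{problem}

\section{Connections with the enumeration of triangulations}
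\label{Enumeration}
The powers of $n$ in our counts are best possible. Combining (\ref{VertexCost}) with Lemma \ref{CheapPlan} gives $f_0(\K)\leq\gamma_d(N-2)+d+1$, which is the case of facets in the balanced lower bound theorem \cite{GKN, KN}. Equality holds for connected sums of boundaries of cross-polytopes, and a fixed sphere of this kind has on the order of $n^{\gamma_d(N-2)+d+1}$ balanced copies. Our counts show that, up to a factor exponential in $N$, all the other manifolds under consideration add nothing to this estimate. A manifold of large rank may be hard to describe, but it has few vertices to compensate.

This compensation is why we do not need an answer to Gromov's question. The rank also gives some information about that question. Chapuy and Perarnau \cite{CP} show that there are $2^{O(N)}N^{N/6}$ colored triangulations of $3$-manifolds with $N$ tetrahedra, and that the exponent is sharp. Their triangulations need not be simplicial complexes. The simplicial ones are much rarer.

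\begin{corollary}
The number of combinatorial types of balanced simplicial complexes with $N$ facets that triangulate a closed connected $3$-manifold is at most $2^{O(N)}N^{9N/70}$.
\end{corollary}
\begin{proof}
Take $n=N$. A colored type with $v$ vertices has at least $(n/e)^v$ color-preserving injections into $V$. A color-preserving automorphism is determined by the image of one facet, so the type is represented by at least $(n/e)^v/N$ members of $\M$. By Lemma \ref{Encoding}, there are at most $Ne^vC_1^NN^\rho$ types with $v$ vertices and rank $\rho$. The result follows from Lemma \ref{RandomOrder}.
\end{proof}

\end{document}
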